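\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\K{{\mathbb K}}
\def\CC{{\cal C}}
\def\one{{\bf 1}}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{A short proof that operators commuting with the Volterra
operator are not weakly supercyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} \noindent We give a short self-contained proof of
Shkarin's theorem that no bounded operator on $L_p[0,1]$,
$1\leq p<\infty$, commuting with the Volterra operator is weakly
supercyclic. The proof rests on one commutator identity for
convolutions. It needs no geometry of Banach spaces and no structure
theory of the commutant. The same identity extends the theorem to
finite tuples of such operators.
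\end{abstract}

\section{Introduction}

The scalar field $\K$ may be $\R$ or $\C$, and $\Z_+=\{0,1,2,\dots\}$.
Given a Banach space $X$, we write $L(X)$ for its algebra of bounded
operators and $X^*$ for its dual. We put $[A,B]=AB-BA$ and
$\CC(T)=\{A\in L(X):[A,T]=0\}$. A vector $f\in X$ is {\it weakly
supercyclic} for $T\in L(X)$ if its projective orbit
$$
O_{\rm pr}(f,T)=\{zT^nf:z\in\K,\ n\in\Z_+\}
$$
is weakly dense in $X$. An operator with such a vector is also called
{\it weakly supercyclic}. Density in norm defines {\it
supercyclicity} in the same way. On $L_p[0,1]$ we consider the
Volterra operator $V$ and the multiplication operator $M$:
$$
Vg(x)=\int_0^x g(t)\,dt,\qquad Mg(x)=xg(x).
$$

That $V$ is not supercyclic was proved by Gallardo-Guti\'errez and
Montes-Rodr\'{\i}guez \cite{gm} and, for $p=2$, by Le\'on-Saavedra and
Piqueras-Lerena \cite{lp}. It is not weakly supercyclic either, see
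\cite{ms} or the elementary argument in \cite{uni}. Shkarin \cite{sh1}
then settled a question of Le\'on-Saavedra and Piqueras-Lerena by
treating the whole of $\CC(V)$. Our purpose is to give a simpler proof
of his result.

\begin{theorem}\label{main} If $1\leq p<\infty$, then no operator
$T\in L(L_p[0,1])$ commuting with $V$ is weakly supercyclic.
\end{theorem}

The proof in \cite{sh1} has an algebraic half and a geometric half.
Let $C$ be convolution with a cyclic vector of $T$. The algebraic half
shows that, for non-scalar $T$, the operator $C[T,M]$ commutes with
$T$ and is non-zero. This takes four facts: $\CC(V)$ is commutative (a
theorem of Erdos \cite{erd}), $[T,M]\in\CC(V)$, only scalar operators
commute with both $V$ and $M$, and $C$ is injective. The geometric
half moves the orbit to a Sobolev space and applies a criterion for
weak closedness derived from Ball's plank theorem \cite{ball}.

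In a later paper \cite{sh2}, Shkarin used explicit weakly open sets in
place of the geometric half. That paper concerns convolutions with
measures, which exhaust $\CC(V)$ for $p=1$ but not for $1<p<\infty$,
and it relies on the Titchmarsh convolution theorem. Its Lemma~2.5 can
nevertheless be combined with the algebraic half of \cite{sh1}, and
this is the simplest earlier route to Theorem~\ref{main} that we know.

Our proof uses neither the four facts listed above nor the theorems of
Ball and Titchmarsh. It starts from the remark that a non-zero
operator commuting with $T$ cannot annihilate a cyclic vector of $T$.
For weakly supercyclic vectors, the same holds with a double
commutator.

\begin{theorem}\label{crit} Let $X$ be a Banach space with
$\dim X>1$, and let $T,W\in L(X)$ satisfy $W\neq0$ and $[[W,T],T]=0$.
Then no vector in $\ker W$ is weakly supercyclic for $T$.
\end{theorem}

Given a non-zero $f\in L_p[0,1]$, we apply this to the operator
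$$
Wg(x)=\int_0^x(x-2t)f(t)g(x-t)\,dt.
$$

Several ingredients are due to Shkarin. The use of $M$, the formula
for the commutator with $T^n$, and $W$ itself (in the guise $CM-B$)
come from \cite{sh1}. The weakly open set $U$ below is modelled on the
one in the proof of \cite[Proposition~1.4]{sh2}. The simplification
comes from two further observations. First, $[W,T]$ can be computed
directly and is the convolution with a function, so nothing has to be
proved about the operator $[T,M]$. Second, it is enough to know that
$W\neq0$, whereas the earlier arguments need $[W,T]\neq0$. Since $W$
does not involve $T$, this is a one-line check.

Section~\ref{s2} contains the complete proofs of both theorems.
Section~\ref{s3}, which is not needed for them, treats several
operators at once.

\section{Proof of main results}\label{s2}

\subsection{Proof of Theorem~\ref{crit}}

Let $Wf=0$ and $S=[W,T]$. From $WT=TW+S$ and $ST=TS$ we get, by
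induction,
\begin{equation}\label{pow}
WT^{n+1}f=(n+1)T^nSf\quad\text{for }n\in\Z_+.
\end{equation}
If $Sf=0$, then $O_{\rm pr}(f,T)$ lies in the proper weakly closed
subspace $\ker W$, and we are done. Otherwise take $\phi\in X^*$ with
$\phi(Sf)\neq0$ and consider the weakly open set
$$
U=\{g\in X:|\phi(WTg)|<2|\phi(Sg)|\}.
$$
By (\ref{pow}), $WTg=(n+1)Sg$ for $g\in\K T^nf$. Hence $U$ contains
$f$ and misses $\K T^nf$ for every $n\geq1$. The line $\K f$ is weakly
closed and has empty interior, since $\dim X>1$. Thus
$U\setminus\K f$ is a non-empty weakly open set disjoint from
$O_{\rm pr}(f,T)$. \qed

\subsection{Proof of Theorem~\ref{main}}

The convolution $u\star g(x)=\int_0^xu(t)g(x-t)\,dt$ is a commutative
and associative product on $L_p[0,1]$, and
$\|u\star g\|_p\leq\|u\|_p\|g\|_p$. Writing $x=t+(x-t)$ under the
integral gives the Leibniz rule
\begin{equation}\label{leib}
M(u\star g)=Mu\star g+u\star Mg.
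\end{equation}
The operator $V$ is injective and is the convolution with the constant
function $\one$. More generally, $V^{n+1}$ is the convolution with
$x^n/n!$. So any $T\in\CC(V)$ commutes with convolution by
polynomials. As polynomials are dense and $\star$ is commutative, we
obtain the standard identity
\begin{equation}\label{mult}
T(u\star g)=u\star Tg=Tu\star g\quad\text{for all }u,g\in L_p[0,1].
\end{equation}

Fix a non-zero $f\in L_p[0,1]$ and define a bounded operator $W$ by
\begin{equation}\label{defw}
Wg=f\star Mg-Mf\star g.
\end{equation}
Clearly $Wf=0$. For every $T\in\CC(V)$, using (\ref{mult}), then
(\ref{leib}), then (\ref{mult}) again, we find
\begin{equation}\label{key}
\begin{aligned}
{[W,T]}g&=f\star MTg-Tf\star Mg\\
&=M(f\star Tg)-Mf\star Tg-M(Tf\star g)+MTf\star g\\
&=(MTf-TMf)\star g.
\end{aligned}
\end{equation}
Thus $[W,T]$ is the convolution with an element of $L_p[0,1]$, and it
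commutes with $T$ by (\ref{mult}).

It remains to see that $W\neq0$. By (\ref{leib}),
$MVf-VMf=M\one\star f=V^2f$. So (\ref{key}), applied to the operator
$V$, gives $[W,V]\one=V^3f\neq0$, and hence $W\neq0$. By
Theorem~\ref{crit}, $f$ is not weakly supercyclic for any
$T\in\CC(V)$. \qed

\section{Tuples of operators commuting with $V$}\label{s3}

Problem~4.2 of \cite{sh1} asks whether two operators in $\CC(V)$ can
generate a weakly supercyclic semigroup on $L_2[0,1]$. For
convolutions with measures, and any finite number of generators, the
answer is negative by \cite[Corollary~1.2]{sh2}. The proof there uses
the theory of entire functions of exponential type. Identity
(\ref{key}) gives the answer for all of $\CC(V)$ by linear algebra.

\begin{theorem}\label{tuple} Let $1\leq p<\infty$, $f\in L_p[0,1]$ and
$T_1,\dots,T_r\in\CC(V)$. Then the set
$$
\Omega=\{zT_1^{n_1}\cdots T_r^{n_r}f:z\in\K,\ n_j\in\Z_+\}
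$$
is not weakly dense in $L_p[0,1]$.
\end{theorem}

\begin{proof} By (\ref{mult}),
$VT_iT_jg=T_i\one\star T_jg=VT_jT_ig$ for all $g$, so the $T_j$
commute. Suppose that $\Omega$ is weakly dense, with $r$ as small as
possible. Then $f\neq0$ and $r\geq1$. Each $T_j$ has dense range.
Indeed, otherwise the points of $\Omega$ with $n_j\geq1$ would lie in
a proper closed subspace, which is weakly nowhere dense, and $T_j$
could be omitted. Hence $P=T_1\cdots T_r\neq0$. It follows that
$a=Pf\neq0$, since $P$ cannot vanish on $\Omega$.

Let $W$ be given by (\ref{defw}), and put $h_j=[M,T_j]f$ and
$P_j=\prod_{i\neq j}T_i$. By (\ref{key}), $[W,T_j]$ is the convolution
with $h_j$, which commutes with every $T_i$. Take
$g=zT_1^{n_1}\cdots T_r^{n_r}f$. Moving $W$ past the factors $T_j$ one
at a time and using $Wf=0$, we get $PWg=\sum_jn_jP_jh_j\star g$. In
other words,
$$
a\star Mg=\Bigl(PMf+\sum_{j=1}^rn_jP_jh_j\Bigr)\star g.
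$$
Let $b_1,\dots,b_d$ be a basis of the linear span $H$ of
$PMf,P_1h_1,\dots,P_rh_r$. Then the vectors
$$
u_0=a\star Mg,\quad u_1=b_1\star g,\quad\dots,\quad u_d=b_d\star g
$$
are linearly dependent whenever $g\in\Omega$. Dependence means that
$\det(\phi_i(u_k))_{i,k=0}^d=0$ for all continuous functionals
$\phi_0,\dots,\phi_d$. Each such determinant is a weakly continuous
function of $g$, so the vectors are dependent for every
$g\in L_p[0,1]$.

Now take $g(x)=e^{\lambda x}$ with $\lambda\in\K$. Then $Mg=g\star g$.
Since $V$ is quasinilpotent, convolution with $g$ is the injective
operator $\sum_{k\geq0}\lambda^kV^{k+1}=V(I-\lambda V)^{-1}$.
Cancelling it, we see that $a\star g,b_1,\dots,b_d$ are dependent.
That is,
$$
\sum_{k=0}^\infty\lambda^kV^{k+1}a\in H\quad\text{for all }
\lambda\in\K.
$$
As $H$ is closed, it contains all the coefficients $Va,V^2a,\dots$. As
$H$ is finite dimensional, $q(V)a=0$ for some non-zero polynomial $q$.
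But $q(V)$ is a power of $V$ times an invertible operator, and so it
is injective. This contradicts $a\neq0$.
\end{proof}

\section{Concluding Remarks}

\noindent{\bf 1.} \ The proof of Theorem~\ref{crit} does not use the
norm. It is valid for continuous operators on any Hausdorff locally
convex space of dimension greater than $1$.

\medskip

\noindent{\bf 2.} \ Theorem~\ref{crit} also yields the abstract
criterion \cite[Theorem~1.4]{sh1}, without its geometric hypothesis.
For a cyclic vector $u$ of $T\in L(X)$, the algebraic hypothesis there
supplies $N\in L(X)$ and $B,C\in\CC(T)$ with $[T,[T,N]]=0$,
$C[T,N]\neq0$ and $CNu=Bu$. The operator $W=CN-B$ annihilates $u$, and
$[W,T]=C[N,T]$ is non-zero and commutes with $T$. Hence $u$ is not
weakly supercyclic. Under additional assumptions, including dense
range of $C$, this is also a case of \cite[Lemma~2.5]{sh2}.

\end{document}
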